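\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cF}{\mathcal F}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fsl}{\mathfrak{sl}_2}
\newcommand{\Mb}{\overline M}
\newcommand{\sx}{\mathsf x}
\newcommand{\sy}{\mathsf y}
\DeclareMathOperator{\Pen}{Pen}
\DeclareMathOperator{\pen}{pen}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\SJ}{SJ}
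\DeclareMathOperator{\Jord}{Jord}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tr}{tr}

\title{From Pentad Varieties to Jordan Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the equations and singularities of the pentad variety $\Pen_n$, the Hadamard ratio of two copies of $\Gr(2,n)$. Koefler, Ventura and Yu described it by the pentads together with a saturation. We remove the saturation: $\Pen_n$ is the zero set of explicit signed sums of cycles of degree at most $n$, and this degree is optimal. The minimal generators of its prime ideal that have degree two at each vertex are dual to reversible polynomials modulo Jordan polynomials. We construct further minimal generators of degree $n+\sqrt{2n}-O(1)$, and we determine all minimal generators for $n\le 8$. Moreover, the homogeneous coordinate ring is normal, or Cohen--Macaulay, if and only if $n\le 8$. The obstruction is Glennie's identity.
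\end{abstract}

\tableofcontents

\section{Introduction}

By a formula of Hodges \cite{Hod}, the tree-level MHV gravity amplitude is a normalized minor of a symmetric matrix. Off the diagonal, the entries of this matrix are ratios $z_{ij}=q_{ij}/p_{ij}$ of two systems of spinor brackets. Koefler, Ventura and Yu \cite{KVY} let $p$ and $q$ range independently over $\Gr(2,n)$, and call the closure of the resulting set in $\PP^{\binom n2-1}$ the \emph{pentad variety} $\Pen_n$. It fills its ambient space for $n\le4$. The hypersurface $\Pen_5$ is defined by the \emph{pentad} of factor analysis \cite{DSS},
\[
\pen_{12345}=\frac1{10}\sum_{\sigma\in S_5}\operatorname{sgn}(\sigma)\,
z_{\sigma(1)\sigma(2)}z_{\sigma(2)\sigma(3)}z_{\sigma(3)\sigma(4)}z_{\sigma(4)\sigma(5)}z_{\sigma(5)\sigma(1)} .
\]
Let $Z_n=\C[z_{ij}\mid 1\le i<j\le n]$, with $z_{ji}=z_{ij}$ and irrelevant ideal $\fm$. Let $\fp_n$ be the prime ideal of $\Pen_n$, and put $R_n=Z_n/\fp_n$.

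The main theorem of \cite{KVY} on this variety concerns the saturation $I^p_n$ of the ideal of all pentads by $\prod z_{ij}$. It says that $\dim\Pen_n=3n-7$, that $\fp_n=\sqrt{I_n^p}$, and that $I^p_n$ is radical for $n\le10$. Its proof rests on work of Martin \cite{Mar} and Enkosky \cite{Enk} on the slope variety. The theorem does not say which equations the saturation adds; these are tabulated in \cite{KVY} by computer for $n\le7$, and in part for $n=8$.

\medskip
Our first result replaces the saturation by explicit equations. A \emph{cycle on} $A\subset[n]$ is a Hamiltonian cycle $C$ of the complete graph on $A$, and $z^C$ is the product of its edges. Let $I\subset A$ with $|I|=5$. Skipping the vertices outside $I$ turns $C$ into a cycle on $I$, whose coefficient in $\pen_I$ we denote by $\varepsilon_I(C)=\pm1$. We define the \emph{cycle pentad}
\[
\pen_{I,A}=\sum_{C\text{ cycle on }A}\varepsilon_I(C)\,z^C .
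\]

\begin{theorem}[Equations]\label{thm:eq}
For every $n\ge5$, the variety $\Pen_n$ is the zero set of the cycle pentads $\pen_{I,A}$, $I\subset A\subset[n]$. In symbols, $\fp_n=\sqrt{\langle\pen_{I,A}\rangle}$. It is not the zero set of any family of forms of degree less than $n$.
\end{theorem}

Next we turn to the prime ideal itself. It is graded by $\deg z_{ij}=e_i+e_j\in\mathbb N^n$. For $|A|\ge3$, let $K_A$ be the space of combinations $\sum_Ca_Cz^C$ of cycles on $A$ with the following property: for every trivalent tree with leaf set $A$, the sum of the $a_C$ over the cyclic orders $C$ given by its planar drawings is zero. Let $\SJ(m)$ be the multilinear part of the free special Jordan algebra on $m$ generators.

\begin{theorem}[Minimal generators]\label{thm:gen}
Let $n\ge5$.
\begin{enumerate}
\item[(i)] No minimal generator of $\fp_n$ has a multidegree with an entry $1$. If $d$ equals $2$ on a set $A$ of size $k\ge3$ and $0$ elsewhere, then $K_A\subset\fp_n$, and $K_A$ maps isomorphically onto $(\fp_n/\fm\fp_n)_d$. Its dimension is
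\[
\tfrac12(k-1)!-\dim\SJ(k-1),
\]
and this is positive for all $k\ge5$.
\item[(ii)] Let $r\equiv3\pmod4$ and $n\ge\binom{r+1}2+2$. Then $\fp_n$ has a minimal generator of multidegree $(2,\dots,2,r,r)$, hence of degree $n+r-2$. The forms of smaller degree in $\fp_n$ do not define $\Pen_n$ as a projective scheme.
\item[(iii)] For $n\le7$, the spaces $K_A$ generate $\fp_n$. For $n=8$, one needs in addition exactly five generators for each permutation of the multidegree $(2^6,3,3)$. Thus $\fp_8$ has the following minimal generators:
\begin{center}
\begin{tabular}{lccccc}
\toprule
degree&5&6&7&8&9\\
number&56&140&240&175&140\\
\bottomrule
\end{tabular}
\end{center}
\end{enumerate}
\end{theorem}

Taking the largest admissible $r$ in (ii) gives, for every $n\ge8$, a minimal generator of degree greater than both $n$ and $n+\sqrt{2n}-7$. The generators in (ii), and the additional ones in (iii), are coefficients of explicit determinants.

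\begin{remark}
The first three entries in (iii) agree with \cite[Table 1]{KVY}. The note accompanying that table reports no generators of degree $8$ for $n=8$. This needs correcting, since $\pen_{I,[8]}$ is such a generator.
\end{remark}

Lastly, we consider singularities. The slope variety is Cohen--Macaulay for every number of points \cite{Mar}. The pentad variety behaves differently.

\begin{theorem}[Singularities]\label{thm:sing}
For $n\ge5$, the following are equivalent:
\begin{enumerate}
\item[(i)] $R_n$ is normal;
\item[(ii)] $R_n$ is Cohen--Macaulay;
\item[(iii)] $R_n$ has rational singularities;
\item[(iv)] $n\le8$.
\end{enumerate}
For $n\ge10$, the projective variety $\Pen_n$ itself is neither normal nor Cohen--Macaulay.
\end{theorem}

\begin{remark}
We do not obtain a complete generating set of $\fp_n$ for $n\ge9$, nor an upper bound matching Theorem~\ref{thm:gen}(ii). We also leave open whether the projective variety $\Pen_9$ is normal. The radicality of $I_n^p$ plays no role in this paper.
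\end{remark}

\noindent\textbf{Structure of the paper.}
Section~\ref{sec:prelim} collects parametrizations of $\Pen_n$ and classical facts on Jordan algebras. Section~\ref{sec:cycle} proves Theorem~\ref{thm:eq}. In Section~\ref{sec:family} we realize the cone over $\Pen_n$ as the image of a flat family over $\Mb_{0,n}$, which controls the case $n\le8$. Section~\ref{sec:jordan} establishes the connection with Jordan algebras and ends with the proofs of Theorems~\ref{thm:gen} and~\ref{thm:sing}.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Parametrizations}

Let $P_n$ be the affine cone over $\Pen_n$. For $A\subset[n]$ we write $P_A$, $Z_A$ and $\fp_A=\fp_n\cap Z_A$ for the same objects on the index set $A$, and we abbreviate $\fp=\fp_n$. We regard monomials as multigraphs, so that the multidegree is the degree sequence.

Take $v_i\in\C^2$ and put $q_{ij}=\det(v_i,v_j)$. The scalings of the first system of spinors can be absorbed into the $v_i$. Hence $P_n$ is the closure of the set of points
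\begin{equation}\label{eq:par1}
z_{ij}=\frac{q_{ij}}{x_i-x_j},\qquad x_i\in\C\text{ distinct}.
\end{equation}
Using the action of $\mathrm{SL}_2$, we may also place one index $k$ at infinity. This gives the dense set of points
\begin{equation}\label{eq:par2}
z_{ij}=\frac{q_{ij}}{x_i-x_j},\qquad z_{ik}=q_{ik}\qquad(i,j\ne k).
\end{equation}

\begin{lemma}\label{lem:closure}
\begin{enumerate}
\item[(i)] If $[n]=A\sqcup B$, then $P_n$ contains $P_A\times P_B$, extended by zeros.
\item[(ii)] Extend a point of $P_{n-1}$ by an arbitrary value of $z_{jn}$, for one $j$, and by $z_{in}=0$ for $i\neq j$. The result lies in $P_n$.
\item[(iii)] No monomial whose underlying simple graph is a forest occurs in an element of $\fp$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use \eqref{eq:par1}. For (i), translate the $x_j$ with $j\in B$ by $t$ and let $t\to\infty$. For (ii), take $x_n=x_j+t$ and $v_n=tu$ with $u\in\C^2$, and let $t\to0$. By (ii) and induction, the coordinate subspace spanned by the edges of a forest lies in $P_n$. This gives (iii).
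\end{proof}

Let $\Pi$ be a partition of $B\subset[n]$. For $f\in Z_n$, let $f|_\Pi$ be obtained by setting $z_{ij}=0$ whenever $i,j\in B$ lie in different blocks. By M\"obius inversion on the partition lattice, the sum of those terms of $f$ that induce a connected graph on $B$ is
\begin{equation}\label{eq:mob}
f+\sum_{\Pi\ne\{B\}}\mu(\Pi,\{B\})\,f|_\Pi .
\end{equation}

\subsection*{Jordan Algebras}

Let $\cF$ be a free associative algebra over $\C$, and let $*$ be the reversal of words. An element $h$ is \emph{reversible} if $h^*=h$. The \emph{Jordan polynomials} form the subalgebra $\SJ$ generated by the variables under $\xi\circ\eta=\frac12(\xi\eta+\eta\xi)$. They are reversible. The free Jordan algebra $\Jord$ maps onto $\SJ$, and $\Jord(m)$, $\SJ(m)$ denote the multilinear parts in $X_1,\dots,X_m$. We use four known facts.
\begin{enumerate}
\item[(J1)] In two variables, every reversible polynomial without constant term is a Jordan polynomial \cite{Coh}.
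\item[(J2)] The map $\Jord(8)\to\SJ(8)$ is not injective: its kernel contains the linearization of Glennie's identity \cite{Gle}.
\item[(J3)] For $m=2,\dots,7$, the dimensions of $\Jord(m)$ are $1,3,11,55,330,2345$; see \cite{DH}.
\item[(J4)] For a Jordan algebra $J$ with multiplication operators $m_\xi$, the space $\mathfrak g(J)=(\fsl\otimes J)\oplus\operatorname{Der}J$ is a Lie algebra \cite{Tit}. Derivations act on the factor $J$, and
\[
[a\otimes\xi,b\otimes\eta]=[a,b]\otimes(\xi\circ\eta)+2\tr(ab)\,[m_\xi,m_\eta].
\]
\end{enumerate}

\section{Cycle Pentads}\label{sec:cycle}

This section proves Theorem~\ref{thm:eq}. The idea is to move points into the torus by automorphisms that preserve both $P_n$ and the cycle pentads.

For $k\in[n]$, consider the locally nilpotent derivation
\[
D_k=\sum_{i<j,\ i,j\ne k}z_{ik}z_{jk}\frac{\partial}{\partial z_{ij}} .
\]
Its flow replaces $z_{ij}$ by $z_{ij}+sz_{ik}z_{jk}$ and fixes the $z_{ik}$. It preserves $P_n$. Indeed, take $v_k=(0,1)$ and $v_i=(t_i,u_i)$ in \eqref{eq:par2}, and replace $u_i$ by $u_i-sx_it_i$.

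On a cycle not containing $k$, the derivation $D_k$ inserts $k$ into each edge in turn. Therefore
\begin{equation}\label{eq:insert}
D_k\pen_{I,A}=\pen_{I,A\cup k}\qquad(k\notin A).
\end{equation}
In particular, all cycle pentads lie in $\fp$. Let $\fa_A\subset Z_A$ be the ideal generated by the $\pen_{I,A'}$ with $A'\subset A$.

\begin{lemma}\label{lem:stable}
If $k\in A$, then $D_k\pen_{I,A}\in\fa_A$. Consequently, $\fa_{[n]}$ is stable under every $D_k$.
\end{lemma}
\begin{proof}
Invert the $z_{ik}$ and put $m_{ij}=z_{ij}/(z_{ik}z_{jk})$. In these coordinates $D_k=\sum\partial/\partial m_{ij}$. We use that an alternating polynomial contains no monomial fixed by a transposition.

Suppose first that $A=I$. Then $\pen_I=\pm\tau_{I\setminus k}\prod_{i\in I\setminus k}z_{ik}^2$, where $\tau_S$ is the alternating sum of the three-edge paths on the four-set $S$, in the variables $m_{ij}$. The polynomial $D_k\tau_S$ is alternating, and its monomials are simple graphs with two edges on $S$. Each such graph is fixed by a transposition, so $D_k\pen_I=0$.

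Suppose next that $A=I\cup k$ with $k\notin I$. Then
\[
D_k\pen_{I,A}=D_k^2\pen_I=\Big(\prod_{i\in I}z_{ik}^2\Big)\,D_k^2\big(\pen_I(m)\big).
\]
Deleting two edges from a five-cycle leaves either a three-edge path, or a two-edge path and a disjoint edge. The second graph is fixed by a transposition. So $D_k^2(\pen_I(m))$ is a linear combination of the $\tau_{I\setminus i}$, and $D_k\pen_{I,A}$ is a linear combination of the $z_{ik}^2\pen_{A\setminus i}$.

In the remaining cases choose $l\in A\setminus(I\cup k)$, put $g=\pen_{I,A\setminus l}$, and use induction on $|A|$. Evaluation on the variables shows that $[D_k,D_l]=z_{kl}^2(E_k-E_l)$, where $E_k=\sum_iz_{ik}\,\partial/\partial z_{ik}$. Hence
\[
D_k\pen_{I,A}=D_kD_lg=D_lD_kg+2z_{kl}^2g .
\]
By induction $D_kg\in\fa_{A\setminus l}$, and $D_l\fa_{A\setminus l}\subset\fa_A$ by \eqref{eq:insert}. This proves the first claim. The second follows from it and \eqref{eq:insert}.
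\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eq}]
Let $z$ be a zero of $\fa_{[n]}$, and let $G$ be the graph of its nonzero coordinates. We show $z\in P_n$ by induction on $n$; for $n\le4$ there is nothing to prove. If $G$ is disconnected, apply the induction hypothesis and Lemma~\ref{lem:closure}(i).

If $G$ is connected but not complete, there are $i,j,k$ with $z_{ij}=0$ and $z_{ik}z_{jk}\ne0$. The flow of $D_k$ for a general time makes $z_{ij}$ nonzero and keeps all nonzero coordinates nonzero. It preserves $P_n$ and, by Lemma~\ref{lem:stable}, the zero set of $\fa_{[n]}$. Repeating this, we may assume that no coordinate of $z$ vanishes. All pentads vanish at $z$, so $z$ is a zero of $I_n^p$. Thus $z\in P_n$ by the theorem of \cite{KVY} quoted in the introduction.

For optimality, let $W\cong\C^n$ be the coordinate subspace spanned by the edges of a cycle on $[n]$. By Lemma~\ref{lem:closure}(iii), every element of $\fp$ of degree less than $n$ vanishes on $W$. But $\pen_{I,[n]}$ does not, so $W\not\subset P_n$.
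\end{proof}

\section{Pentad Varieties and Stable Curves}\label{sec:family}

For fixed $p$, the points $(q_{ij}/p_{ij})$ form a rescaled Grassmannian. In this section we extend these Grassmannians to a flat family over $\Mb=\Mb_{0,n}$. Its fibers are the degenerations studied by Speyer and Sturmfels \cite{SS}; see \cite{BMN} for a family of such degenerations over affine space. We then push forward Koszul homology, in the spirit of the geometric technique of \cite{Wey}.

\subsection{A Flat Family}

Let $n\ge3$. For a four-set $S=\{i,j,k,l\}$, let $f_S:\Mb\to\Mb_{0,S}$ be the forgetful map. We identify its target with the line $c_{ij|kl}+c_{ik|jl}+c_{il|jk}=0$ in $\PP^2$ by
\[
(c_{ij|kl}:c_{ik|jl}:c_{il|jk})=(p_{ij}p_{kl}:-p_{ik}p_{jl}:p_{il}p_{jk}).
\]
The coordinate $c_{ij|kl}$ vanishes at a stable curve exactly when an edge of its dual tree separates $ij$ from $kl$. The quadrics
\[
Q_S=c_{ij|kl}\,z_{ij}z_{kl}+c_{ik|jl}\,z_{ik}z_{jl}+c_{il|jk}\,z_{il}z_{jk}
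\]
define a subscheme $\cX\subset\Mb\times\C^{\binom n2}$. Write $\cX=\operatorname{Spec}_{\Mb}\cA$ with $\cA=\bigoplus_d\cA_d$, and let $\pi$ be the projection of $\cX$ to $\C^{\binom n2}$. Over $M_{0,n}$, the substitution $q_{ij}=p_{ij}z_{ij}$ identifies each fiber with the cone over $\Gr(2,n)$.

\begin{proposition}\label{prop:flat}
Each $\cA_d$ is a vector bundle. The ideal of each fiber of $\cX\to\Mb$ has an initial ideal generated by the pairs of crossing diagonals of an $n$-gon. The fibers and $\cX$ are integral and have rational singularities, and $\pi(\cX)=P_n$.
\end{proposition}
\begin{proof}
Place $[n]$ in some order on a regular $n$-gon, and let $U\subset\Mb$ be the open set on which the coefficient of the crossing pair in every $Q_S$ is nonzero. These open sets cover $\Mb$, since every tree has a planar drawing. Over $U$ we can rewrite any crossing pair by means of $Q_S$, and this decreases the total length of the chords. So the noncrossing monomials span $\cA|_U$. They are independent at the generic point, being the classical noncrossing basis of the Pl\"ucker algebra. Hence they form a basis over $U$. This proves the first two claims.

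Let $\xi\in\Mb$, and let $T$ be a trivalent tree refining its dual tree. Choose a formal arc in $M_{0,n}$ tending to $\xi$, with Pl\"ucker coordinates $p_{ij}\in\C((t))$ having leading coefficients $\bar p_{ij}$. Give $z_{ij}$ the weight equal to the distance from $i$ to $j$ in $T$. If $T$ separates $ij$ from $kl$, then $c_{ik|jl}$ and $c_{il|jk}$ are nonzero at $\xi$. So the initial form of $Q_S$ at $\xi$ is proportional to
\[
\bar p_{ik}\bar p_{jl}\,z_{ik}z_{jl}-\bar p_{il}\bar p_{jk}\,z_{il}z_{jk}.
\]
In the variables $\bar p_{ij}z_{ij}$, these are the initial forms of the Pl\"ucker relations. By \cite[\S4]{SS} they generate, up to signs of the variables, a toric ideal that has the Hilbert function of the Pl\"ucker ideal and a squarefree initial ideal. Its toric variety is therefore normal \cite[Prop.~13.15]{Stu}, and it is a Gr\"obner degeneration of the fiber over $\xi$. In particular, that fiber is integral.

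Normal toric varieties have rational singularities. By \cite{Elk}, this property is open in flat families, and it passes from the fibers to the total space over a smooth base. So the fibers and $\cX$ have rational singularities. Finally, $\cX$ is integral by flatness, and $\pi$ is proper. Hence $\pi(\cX)=P_n$.
\end{proof}

\begin{lemma}\label{lem:tree}
Let $T$ be a trivalent tree with leaf set $[n]$ and with labels $\ell_e\in\mathbb N$ on its edges. Let $\phi_{T,\ell}$ take the value $1$ on the multigraphs that have exactly $\ell_e$ edges across the split $e$, for every $e$, and the value $0$ on all other monomials. Then the functional $\phi_{T,\ell}$ annihilates $\fp$.
\end{lemma}
\begin{proof}
Let $z_{ij}$ be the product of variables $w_e$ along the path from $i$ to $j$. This point satisfies the equations $Q_S$ at the stable curve with dual tree $T$, so it lies in $P_n$. Now take the coefficient of $\prod w_e^{\ell_e}$.
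\end{proof}

\begin{proposition}\label{prop:R1}
For $n\ge5$, the map $\pi:\cX\to P_n$ is birational, and $R_n$ is regular in codimension one.
\end{proposition}
\begin{proof}
Call $S$ \emph{degenerate} at $z$ if the three monomials of $Q_S$ take the same value. Where $S$ is not degenerate, the equation $Q_S=0$ determines $f_S(\xi)$ as a regular function of $z$. Consider points $(\xi,z)\in\cX$ of two kinds:
\begin{enumerate}
\item[(a)] no $S$ is degenerate at $z$;
\item[(b)] $\xi\in M_{0,n}$, and at most one $S$ is degenerate at $z$.
\end{enumerate}
In both cases $\cX\to\Mb$ factors through $\pi$ over a neighborhood of $z$, so $\pi$ is an isomorphism over that neighborhood. In case (a), this is because $(f_S)_S$ is a closed embedding \cite{GHP}. In case (b), choose a triple not contained in the degenerate set. The $n-3$ cross-ratios involving this triple define a map $\Mb\to(\PP^1)^{n-3}$ that is an isomorphism over $M_{0,n}$, and they are regular functions near $z$.

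The remaining points have codimension at least two in $\cX$. Indeed, on any fiber the three monomials of $Q_S$ span a two-dimensional space, so $S$ is not degenerate at the generic point of that fiber. This settles the points over the boundary. On a fiber over $M_{0,n}$, degeneracy of $S$ forces
\[
p_{ik}p_{jl}\,q_{ij}q_{kl}-p_{ij}p_{kl}\,q_{ik}q_{jl}=0 .
\]
This quadric is irreducible in the factorial Pl\"ucker algebra, as it is multihomogeneous and not a multiple of a monomial. Different sets $S$ give different multidegrees. So two such conditions cut out a locus of codimension two.

Thus $P_n$ is isomorphic to an open subset of the normal variety $\cX$ outside a set of codimension two.
\end{proof}

\subsection{Koszul Homology for at Most Eight Points}

Let $\mathcal K$ be the Koszul complex of $\cA$ with respect to all the $z_{ij}$, placed in nonpositive cohomological degrees. Let $\cT_{i,d}$ be its $i$-th homology sheaf in multidegree $d$, and let $\HH^q_d(n)$ be its hypercohomology on $\Mb$ in multidegree $d$.

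\begin{lemma}\label{lem:forget}
Let $n\ge4$. If $d_n=0$, then $\HH^q_d(n)=\HH^q_d(n-1)$. If $d_n=1$, then $\HH^q_d(n)=0$.
\end{lemma}
\begin{proof}
Let $\rho:\Mb_{0,n}\to\Mb_{0,n-1}$ forget the point $n$, and let $\cA'$ be the algebra on the target. There is an exact sequence
\[
0\to\mathcal N\to\rho^*\cA'[z_{1n},\dots,z_{n-1,n}]\to\cA\to0,
\]
where $\mathcal N$ is generated by the $Q_S$ with $n\in S$. Its graded pieces are vector bundles, and $\mathcal N_d=0$ if $d_n=0$.

Let $d_n=1$, and let $C$ be a fiber of $\rho$. The bundle $\mathcal N_d$ is a quotient of a sum of line bundles $f_S^*\cO(-1)$ with $n\in S$. Each of these has degree $-1$ on one component of $C$ and degree $0$ on the others. Hence $H^1(C,\mathcal N_d)=0$.

A section of $\mathcal N_d$ on $C$ has the form $\sum_jz_{jn}g_j$, with the $g_j$ in the corresponding fiber of $\cA'$. At the point of $C$ where $n$ meets $j$, every $Q_S$ with $n\in S$ lies in the ideal $\langle z_{ln}\mid l\ne j\rangle$. Evaluating there gives $g_j=0$. Hence $H^0(C,\mathcal N_d)=0$ as well, and so $R\rho_*\mathcal N_d=0$.

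It follows that, in multidegrees with $d_n\le1$, the complex $R\rho_*\mathcal K$ is the Koszul complex of the polynomial ring $\cA'[z_{1n},\dots,z_{n-1,n}]$. That complex is quasi-isomorphic to the Koszul complex of $\cA'$, which lives in multidegrees with $d_n=0$.
\end{proof}

\begin{lemma}\label{lem:betti}
Let $4\le n\le8$, and let $\delta=\frac12\sum d_i$.
\begin{enumerate}
\item[(a)] If $i\le n-3$ and $\delta\ge i+4$, then $\cT_{i,d}=0$.
\item[(b)] If $i\le6$ and $\delta\ge i+3$, then $\cT_{i,d}$ is a torsion sheaf unless $(i,\delta)=(6,9)$. In that case its rank is the multiplicity of the weight $d$ in the Schur module $S_{(3^6)}\C^n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) It suffices to show that the Betti number $\beta_{i,\delta}$ of every fiber vanishes. By Proposition~\ref{prop:flat} and semicontinuity, we may replace the fiber by the Stanley--Reisner ring of the complex $\Sigma$ of noncrossing diagonals of an $n$-gon. This complex is a sphere of dimension $n-4$. By Hochster's formula, $\beta_{i,\delta}\ne0$ requires a set $W$ of $\delta$ diagonals with $\widetilde H^{\delta-i-1}(\Sigma_W)\ne0$.

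If $\delta-i-1=n-4$, then $W$ consists of all diagonals, and $i=\binom{n-2}2>n-3$. The only other possibility is $n=8$ and $\delta-i=4$. By Alexander duality, the complement of $W$ then splits into nonempty sets $W_1,W_2$ such that each member of $W_1$ crosses each member of $W_2$.

The two sets have disjoint endpoints, so one of them, say $W_1$, has at most four endpoints. It is a bipartite graph, so $|W_1|\le4$. In an octagon, at most nine diagonals cross a given diagonal, and at most six cross two given ones. Hence $|W_1|+|W_2|\le10$. There are $20$ diagonals, so $\delta\ge10$ and $i\ge6>n-3$.

(b) Generically, $\cT_{i,d}$ is the Koszul homology of the Pl\"ucker algebra. In its minimal resolution, the strand $\delta-i=s$ begins in homological degree $\binom{s+1}2$, with the module $S_{(s^{s+3})}\C^n$; see \cite{JPW} or \cite[\S6.4]{Wey}.
\end{proof}

\begin{proposition}\label{prop:small}
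Let $5\le n\le8$. Then $R_n$ has rational singularities. Every minimal generator of $\fp_n$ has a multidegree in $\{0,2\}^n$, except that for $n=8$ there may be up to five for each permutation of $(2^6,3,3)$.
\end{proposition}
\begin{proof}
We determine $\HH^q_d$ for $q\ge-1$. For three points, $\cA$ is a polynomial ring, and the only hypercohomology is $\HH^0_0=\C$. By Lemma~\ref{lem:forget} and symmetry, it remains to treat $4\le n\le8$ with all $d_i\ge2$. Then $\delta\ge n$.

Assume that $q\ge0$, or that $q=-1$ and $\delta>n$. The space $\HH^q_d$ is built from subquotients of the $H^j(\Mb,\cT_{i,d})$ with $j-i=q$ and $j\le n-3$. If $j<n-3$, then $i\le n-3$ and $\delta\ge i+4$, so this term vanishes by Lemma~\ref{lem:betti}(a). If $j=n-3$, then $i\le6$ and $\delta\ge i+3$. Torsion sheaves have no top cohomology. So by Lemma~\ref{lem:betti}(b) the term vanishes, unless $n=8$, $q=-1$ and $d$ is a permutation of $(2^6,3,3)$.

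Thus $\HH^q=0$ for $q>0$, and $\HH^0=\C$. If $q$ is maximal with $H^q(\Mb,\cA)\ne0$, then the other hypercohomology spectral sequence gives
\[
\HH^q=H^q(\Mb,\cA)/\fm H^q(\Mb,\cA).
\]
By Nakayama's lemma, $q=0$ and $H^0(\Mb,\cA)$ is generated by $1$. In other words, $R\pi_*\cO_\cX=\cO_{P_n}$. By Propositions~\ref{prop:flat} and~\ref{prop:R1}, the cone $P_n$ has rational singularities. Moreover, $\HH^{-1}=\Tor_1^{Z_n}(R_n,\C)=\fp/\fm\fp$, which gives the stated multidegrees.

It remains to bound, for $n=8$ and $d=(2^6,3,3)$, the dimension of
\[
H^5(\Mb,\cT_{6,d})\cong\operatorname{Hom}(\cT_{6,d},\omega_{\Mb})^\vee .
\]
Let $U\subset(\PP^1)^8$ be the locus where at most one pair of points coincides. Its complement has codimension two, and $U$ is a $\mathrm{PGL}_2$-torsor over an open subset of $\Mb$. The pullback of $\omega_{\Mb}$ to $U$ is $\cO(-2,\dots,-2)$.

Let $V$ be the weight space of $d$ in $S_{(3^6)}\C^8$. By duality it has the dimension of the weight space of $(1^6)$ in $S_{(3,3)}\C^8$, namely $5$. On $U$, the substitution $q_{ij}\mapsto p_{ij}z_{ij}$ defines a map of Koszul complexes. It induces an equivariant map from $V\otimes\cO(-d)$ to the pullback of $\cT_{6,d}$, which is generically an isomorphism. Composing with it embeds $\operatorname{Hom}(\cT_{6,d},\omega_{\Mb})$ into
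\[
V^\vee\otimes H^0\big((\PP^1)^8,\cO(0^6,1,1)\big)^{\mathrm{SL}_2},
\]
and this space has dimension $5$.
\end{proof}

\section{Jordan Polynomials and Minimal Generators}\label{sec:jordan}

We now construct a function on $P_k$ with values in the free Jordan algebra. Its image among the Jordan polynomials describes the relations between cycles, and the remaining part obstructs normality. We end the section with the generators of higher degree.

\subsection{Relations among Cycles}

For a finite set $A$ and noncommuting variables $Y_i$, put
\[
L_A=\sum_{(i_1,\dots,i_m)}\frac{Y_{i_1}\cdots Y_{i_m}}{(x_{i_1}-x_{i_2})\cdots(x_{i_{m-1}}-x_{i_m})},
\]
where the sum runs over all orderings of $A$. The coefficients are the Parke--Taylor functions, whose relation to Lie polynomials is well known; see \cite{FM}. For distinct $a,b\in A$ we have
\begin{equation}\label{eq:rec}
(x_a-x_b)L_A=\sum_{A=B\sqcup C,\ a\in B,\ b\in C}[L_B,L_C].
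\end{equation}
Indeed, a word occurs on the right once for each cut between $a$ and $b$, and the differences of consecutive $x_i$ at these cuts telescope. So $L_A$ is a Lie polynomial. If $A=B\sqcup C$ and we translate the $x_i$ with $i\in B$ by $t$, then $tL_A\to[L_B,L_C]$ as $t\to\infty$. By induction, the values of $L_A$ span all multilinear Lie polynomials.

Fix $k\ge3$ and use the parametrization \eqref{eq:par2}. Let $v^\vee=\det(v,\cdot)$ and $N_i=v_iv_i^\vee\in\fsl$. Evaluate $L_{[k-1]}$ at $Y_i=N_i\otimes X_i\in\mathfrak g(\Jord)$, take the component in $\fsl\otimes\Jord$, and apply $a\mapsto\tr(N_ka)$ to the first factor. We call the result
\[
\Theta=\Theta(x,v)\in\Jord(k-1).
\]
The Lie algebra $\mathfrak g(\Jord)$ was used to study free Jordan algebras by Kashuba and Mathieu \cite{KM}.

For a multilinear word $w=X_{i_1}\cdots X_{i_{k-1}}$, let $C(w)$ be the cycle $(k,i_1,\dots,i_{k-1})$. Each cycle on $[k]$ comes from exactly two words, $w$ and $w^*$. So the span of the cycles is dual to the space of reversible multilinear polynomials: $\langle z^{C(w)},h\rangle$ is the coefficient of $w$ in $h$. For a point $z$, put $h_z=\sum_wz^{C(w)}w$. Then $\langle f,h_z\rangle=f(z)$ for every combination $f$ of cycles.

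\begin{lemma}\label{lem:theta}
The image of $\Theta$ in $\SJ(k-1)$ is $-h_z$. The values of $\Theta$ span $\Jord(k-1)$.
\end{lemma}
\begin{proof}
In $M_2(\C)\otimes\cF$, for $a,b\in\fsl$ we have
\[
[a\otimes\xi,b\otimes\eta]=[a,b]\otimes(\xi\circ\eta)+\tfrac12\tr(ab)\,1\otimes[\xi,\eta],
\qquad \operatorname{ad}[\xi,\eta]=4[m_\xi,m_\eta].
\]
These are the rules of (J4). So the image of $\Theta$ can be computed by evaluating $L_{[k-1]}$ in $M_2(\C)\otimes\cF$. There
\[
\tr(N_kN_{i_1}\cdots N_{i_{k-1}})=q_{ki_1}q_{i_1i_2}\cdots q_{i_{k-1}k},
\]
which gives the first claim.

The values of $L_{[k-1]}$ span all multilinear Lie polynomials, $\Theta$ is multilinear in the $N_i$, and the possible $N_i$ span $\fsl$. To compute the span of the values of $\Theta$, we may therefore replace $L_{[k-1]}$ by any Lie monomial and the $N_i$ by any elements of $\fsl$. A Jordan monomial is given by a trivalent tree rooted at the leaf $k$. Color its edges properly with the three Pauli matrices, take for $N_i$ the color at the leaf $i$, and use the Lie monomial of the same tree. Distinct Pauli matrices are trace-orthogonal, and their bracket is a nonzero multiple of the third. So we obtain a nonzero multiple of the given Jordan monomial.
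\end{proof}

\begin{proposition}\label{prop:cycles}
Theorem~\ref{thm:gen}(i) holds.
\end{proposition}
\begin{proof}
Let $f\in\fp$ have degree one at a vertex $l$, and write $f=\sum_jz_{jl}f_j$. By Lemma~\ref{lem:closure}(ii), each $f_j$ lies in $\fp$. So $f\in\fm\fp$.

Now let $A=[k]$. By Lemma~\ref{lem:theta}, the polynomials $h_z$ with $z\in P_k$ span $\SJ(k-1)$. So a combination of cycles on $A$ lies in $\fp$ exactly when it annihilates $\SJ(k-1)$. A Jordan monomial is a multiple of the sum of the words read off from the planar drawings of its tree. Hence this annihilator is $K_A$, and it has the stated dimension. For $k\ge5$ it contains $\pen_{I,A}\ne0$.

No cycle $z^C$ occurs in an element of $\fm\fp$, by Lemma~\ref{lem:closure}(iii). So $K_A\cap\fm\fp=0$. Finally, let $f\in\fp_d$, and let $\Pi\ne\{A\}$ be a partition of $A$. By Lemma~\ref{lem:closure}(i), the polynomial $f|_\Pi$ vanishes on $\prod_{B\in\Pi}P_B$. Thus it lies in $\sum_B\fp_BZ_A$, and hence in $\fm\fp$ because of its multidegree. The connected graphs of multidegree $d$ are the cycles on $A$. By \eqref{eq:mob}, $f$ is congruent modulo $\fm\fp$ to a combination of cycles, which then lies in $K_A$.
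\end{proof}

\subsection{Glennie's Identity and Normality}

\begin{lemma}\label{lem:integral}
Let $k\ge5$. For every linear form $\psi$ on $\Jord(k-1)$, the function $\psi(\Theta)$ lies in the normalization of $R_k$.
\end{lemma}
\begin{proof}
Both $\Theta$ and $z$ are invariant under $\mathrm{SL}_2$ acting on the $v_i$, under translation of the $x_i$, and under $(x_i,v_i,v_k)\mapsto(c^2x_i,cv_i,c^{-1}v_k)$. Normalize $x_1=0$ and $x_2=1$. The other $x_i$ are then cross-ratios, hence rational functions of $z$ by Proposition~\ref{prop:R1}. So are the $q_{ij}$. By the first fundamental theorem for $\mathrm{SL}_2$, the function $\psi(\Theta)$ is a polynomial in the $q_{ij}$ over $\C(x)$. Thus it lies in the fraction field of $R_k$.

Let $O$ be a valuation ring of $\C(x,v)$ containing $R_k$. We must show that $\psi(\Theta)\in O$. For $A\subset[k-1]$, let $M_A=\sum_{i\in A}Ov_i$, and let $\mathfrak d_A$ be the $O$-module generated by the $q_{ij}$ with $i,j\in A$. Let $\Lambda_A$ be the $O$-span of the elements
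\[
(uu'^\vee+u'u^\vee)\otimes\xi\qquad\text{and}\qquad\det(u,u')\,D,
\]
with $u,u'\in M_A$, $\xi\in\Jord$ and $D\in\operatorname{Der}\Jord$. Since $u^\vee u'=\det(u,u')\in\mathfrak d_A$, the rules of (J4) give
\[
[\Lambda_A,\Lambda_A]\subset\mathfrak d_A\Lambda_A .
\]

We claim that $L_A$, evaluated at $Y_i=N_i\otimes X_i$, lies in $\Lambda_A$. This is clear for $|A|=1$. Otherwise choose $a,b\in A$ such that $x_a-x_b$ has minimal valuation. As $q_{ij}=z_{ij}(x_i-x_j)$ and $z_{ij}\in O$, we have $\mathfrak d_A\subset(x_a-x_b)O$. By induction, the right side of \eqref{eq:rec} lies in $[\Lambda_A,\Lambda_A]\subset(x_a-x_b)\Lambda_A$. This proves the claim.

Finally, for $u,u'\in M_{[k-1]}$ we have $\tr(N_kuu'^\vee)=-\det(u,v_k)\det(u',v_k)$. This lies in $O$, because $q_{ik}=z_{ik}\in O$.
\end{proof}

\begin{proposition}\label{prop:normal}
Let $k\ge5$. If $R_k$ is normal, then $\Jord(k-1)\to\SJ(k-1)$ is injective.
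\end{proposition}
\begin{proof}
Let $\psi$ be a linear form on $\Jord(k-1)$. By Lemma~\ref{lem:integral}, $\psi(\Theta)=f(z)$ for some $f\in Z_k$ of multidegree $(2^k)$.

Let $\Pi$ be a partition of $[k-1]$ with at least two blocks. Translate the $x_i$ in different blocks by different multiples of $t$, and let $t\to\infty$. Then $f(z)$ tends to $f|_\Pi(z)$, while $L_{[k-1]}$, and hence $\Theta$, tends to zero. So $f|_\Pi\in\fp_k$. A graph of multidegree $(2^k)$ that is connected on $[k-1]$ is a cycle on $[k]$. By \eqref{eq:mob}, we may therefore assume that $f$ is a combination of cycles.

Then $\psi(\Theta)=\langle f,h_z\rangle$. By Lemma~\ref{lem:theta}, $\psi$ factors through $\SJ(k-1)$. Since $\psi$ was arbitrary, the claim follows.
\end{proof}

\begin{remark}\label{rem:glennie}
Propositions~\ref{prop:small} and~\ref{prop:normal} recover geometrically the known fact that $\Jord(m)=\SJ(m)$ for $m\le7$. Hence $\dim K_A=1,5,30,175$ for $|A|=5,6,7,8$, by (J3). For a different test for Jordan polynomials, see \cite{MS}.
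\end{remark}

\subsection{Determinantal Generators}

Write $n=a+2$, $\alpha=a+1$ and $\beta=a+2$. For a word $w=X_{i_1}\cdots X_{i_p}$ in distinct letters from $X_1,\dots,X_a$, let $z_w=z_{\alpha i_1}z_{i_1i_2}\cdots z_{i_p\beta}$. For the empty word this is $z_{\alpha\beta}$.

Let $B_1,\dots,B_a$ be complex $r\times r$ matrices. Let $\epsilon_1,\dots,\epsilon_a$ be commuting variables with $\epsilon_i^2=0$, and put $z_{ii}=0$. Let $F_B$ be the coefficient of $\epsilon_1\cdots\epsilon_a$ in the block determinant
\begin{equation}\label{eq:det}
\det\begin{pmatrix}z_{\alpha\beta}I_r&(z_{\alpha j}\epsilon_jB_j)_j\\(-z_{i\beta}I_r)_i&(\delta_{ij}I_r-z_{ij}\epsilon_jB_j)_{i,j}\end{pmatrix},\qquad 1\le i,j\le a .
\end{equation}
Let $f_B=F_B-F'_B$, where $F'_B$ is obtained by exchanging $\alpha$ and $\beta$.

\begin{lemma}\label{lem:fB}
The polynomial $f_B$ lies in $\fp$ and has multidegree $(2^a,r,r)$. If $w$ contains all $a$ letters, then the coefficient of $z_{\alpha\beta}^{r-1}z_w$ in $f_B$ is $\tr(w-w^*)(B)$.
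\end{lemma}
\begin{proof}
Put $E_{ij}=z_{ij}-z_{i\beta}z_{\alpha j}/z_{\alpha\beta}$. Taking the Schur complement of the upper left block, \eqref{eq:det} becomes $z_{\alpha\beta}^r\det(\delta_{ij}I_r-E_{ij}\epsilon_jB_j)$. Exchanging $\alpha$ and $\beta$ transposes $E$. In \eqref{eq:par2} with $k=\alpha$ and $x_\beta=0$, the Pl\"ucker relation on $\{i,j,\alpha,\beta\}$ reads $x_iE_{ij}=x_jE_{ji}$. So $E$ is conjugate to its transpose by a diagonal matrix, and $f_B$ vanishes on $P_n$.

Taking instead the Schur complement of the lower right block, \eqref{eq:det} becomes
\[
\det(\delta_{ij}I_r-z_{ij}\epsilon_jB_j)\cdot\det\Big(\sum_wz_w\,w(\epsilon_1B_1,\dots,\epsilon_aB_a)\Big).
\]
This shows the multidegree. Every nonconstant term of the first factor contains a cycle or a double edge inside $[a]$. So the coefficient of $z_{\alpha\beta}^{r-1}z_w$ comes from the second factor alone, and it equals $\tr w(B)$.
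\end{proof}

To prove that $f_B$ is a minimal generator, we construct a functional that detects it. For a polynomial $h=\sum h_ww$ multilinear in $X_1,\dots,X_a$ and for $m\ge1$, let $\phi_{h,m}$ take the value $h_w$ on $z_{\alpha\beta}^{m-1}z_w$ and the value $0$ on all other monomials. By Lemma~\ref{lem:fB},
\begin{equation}\label{eq:detect}
\phi_{h,r+j}(z_{\alpha\beta}^jf_B)=\tr(h-h^*)(B)\qquad(j\ge0).
\end{equation}
For $g\in\cF$, let $g^{(i)}\in\cF^{\otimes m}$ be $g$ placed in the $i$-th factor, and put $\Delta(g)=\sum_ig^{(i)}$. Let $\mathcal U_m$ be the subalgebra of $\cF^{\otimes m}$ generated by $\Delta(\SJ)$.

\begin{lemma}\label{lem:U}
If $\Delta(h)\in\mathcal U_m$, then $\phi_{h,m}$ annihilates $\fp$.
\end{lemma}
\begin{proof}
Let $u\in\cF^{\otimes m}$ be a symmetric tensor, multilinear in $X_1,\dots,X_a$. Define $\phi_u(z_{w_1}\cdots z_{w_m})$ to be the coefficient of $w_1\otimes\dots\otimes w_m$ in $u$, and let $\phi_u$ vanish on all other monomials. Then $\phi_{\Delta(h)}=\phi_{h,m}$. So it suffices to show that $\phi_u$ annihilates $\fp$ when $u=\Delta(j_1)\cdots\Delta(j_p)$. Here the $j_s$ are Jordan monomials in disjoint sets of letters, scaled so that their nonzero coefficients are $1$.

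Let $T$ consist of a path from $\alpha$ to $\beta$, to which the trees of $j_1,\dots,j_p$ are attached in this order. Label the edges of the path by $m$ and all other edges by $2$. We claim that $\phi_u=\phi_{T,\ell}$.

Consider a multigraph counted by $\phi_{T,\ell}$. At a node of $T$ with labels $(2,2,2)$, it has exactly one edge between any two of the three branches. By induction, it induces on the letters of $j_s$ a path that spells a word of $j_s$. At a node with labels $(m,m,2)$, one edge leaves this path towards $\alpha$ and one towards $\beta$. So the multigraph is $z_{w_1}\cdots z_{w_m}$, where the $w_i$ are obtained by choosing one word from each $j_s$ and concatenating the chosen words in $m$ groups, each in increasing order of $s$. Conversely, all these multigraphs are counted. They correspond exactly to the tensors occurring in $u$, each of which has coefficient $1$. This proves the claim, and Lemma~\ref{lem:tree} applies.
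\end{proof}

\begin{lemma}\label{lem:kappa}
Let $r\equiv3\pmod4$ and $a\ge\binom{r+1}2$. There is a polynomial $\kappa$ in two variables $\sx,\sy$, of bidegree $(a-r,r)$, such that $\Delta(\kappa)\in\mathcal U_{r-1}$ and $\tr(\kappa-\kappa^*)$ does not vanish identically on $r\times r$ matrices.
\end{lemma}
\begin{proof}
Put $m=r-1$ and $\cF=\C\langle\sx,\sy\rangle$. First, $\Delta([\cF,\cF])\subset\mathcal U_m$. Indeed, $[\cF,\cF]$ is spanned by the elements $[\sx,g]$ and $[\sy,g]$, with $g$ homogeneous of positive degree and $g^*=\pm g$. If $g^*=g$, then $g\in\SJ$ by (J1), and $\Delta[\sx,g]=[\Delta\sx,\Delta g]$. If $g^*=-g$, then $[\sx,g]$ is reversible, so it lies in $\SJ$. The same holds for $\sy$.

Define a linear map $c\mapsto\langle c\rangle$ from $\C[t_1,\dots,t_r]$ to $\cF$ by
\[
\langle t_1^{p_1}\cdots t_r^{p_r}\rangle=\sx^{p_1}\sy\cdots\sx^{p_r}\sy .
\]
Let $\bar c$ be the sum of the $r$ cyclic shifts of $c$. If $\bar c=0$, then $\langle c\rangle\in[\cF,\cF]$. Let $V$ denote the Vandermonde determinant, and take
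\[
c=V(t_2,\dots,t_r)\,\sigma,\qquad \sigma=(t_1+\dots+t_r)^{a-\binom{r+1}2}.
\]
As $r$ is odd, Laplace expansion gives
\[
\overline{t_1^jc}=\sigma\cdot\det\big(t_i^j,1,t_i,\dots,t_i^{r-2}\big)_{1\le i\le r}.
\]
This is zero for $j<m$, and it equals $\sigma V(t_1,\dots,t_r)$ for $j=m$. Put $g=\langle c\rangle$ and $\kappa=\sx^mg$. Then $\kappa$ has the required bidegree, and $\Delta(\sx^jg)\in\mathcal U_m$ for $j<m$.

The elements $\sx^{(1)},\dots,\sx^{(m)}$ commute. Their elementary symmetric functions $e_j$ are polynomials in the $\Delta(\sx^i)$, so they lie in $\mathcal U_m$. Multiply the identity $\sum_j(-1)^je_j(\sx^{(i)})^{m-j}=0$ on the right by $g^{(i)}$, and sum over $i$. We obtain
\[
\Delta(\kappa)=-\sum_{j=1}^m(-1)^je_j\,\Delta(\sx^{m-j}g)\in\mathcal U_m .
\]

Finally, evaluate at $\sx=\operatorname{diag}(t_1,\dots,t_r)$ and at the cyclic shift matrix $\sy$. Then $\tr\kappa=\sigma V(t_1,\dots,t_r)$, and $\tr\kappa^*$ is the same expression with the order of the $t_i$ reversed. Since $r\equiv3\pmod4$, this reversal is an odd permutation. So $\tr(\kappa-\kappa^*)=2\sigma V\ne0$.
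\end{proof}

We can now prove the two remaining main results.

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Part (i) is Proposition~\ref{prop:cycles}.

For (ii), take $\kappa$ from Lemma~\ref{lem:kappa}. Substitute $\sx=X_1+\dots+X_{a-r}$ and $\sy=X_{a-r+1}+\dots+X_a$, and let $h$ be the multilinear part of the result. Then $\Delta(h)\in\mathcal U_{r-1}$, so $\phi_{h,r-1}$ annihilates $\fp$ by Lemma~\ref{lem:U}. There is also a tuple $B$ with $\tr(h-h^*)(B)\ne0$.

Let $\mathfrak q$ be the ideal generated by the elements of $\fp$ of degree less than $a+r$. We claim that $\phi_{h,m}$ annihilates $\mathfrak q$ for all $m\ge r$. Suppose that $\phi_{h,m}(Mg)\ne0$, where $M$ is a monomial and $g\in\fp$ is multihomogeneous of degree less than $a+r$. Then some monomial of $g$ divides a monomial $z_{\alpha\beta}^{m-1}z_w$. By Lemma~\ref{lem:closure}(iii) it contains the whole cycle $z_{\alpha\beta}z_w$. So it equals $z_{\alpha\beta}^{m'-1}z_w$ with $m'<r$, and $M=z_{\alpha\beta}^{m-m'}$. But then
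\[
\phi_{h,m}(Mg)=\phi_{h,r-1}(z_{\alpha\beta}^{r-1-m'}g)=0,
\]
a contradiction.

By \eqref{eq:detect}, no multiple $z_{\alpha\beta}^jf_B$ lies in $\mathfrak q$. The case $j=0$ says that $f_B$ is a minimal generator. All cases together say that $\mathfrak q$ and $\fp$ differ on the chart $z_{\alpha\beta}\ne0$.

For (iii), in view of Proposition~\ref{prop:small} and Remark~\ref{rem:glennie}, it remains to find five independent generators when $r=3$ and $a=6$. The $S_6$-module generated by $h$ is a quotient of the permutation module on three-element subsets, whose irreducible constituents have dimensions $1,5,9,5$. For each $h'$ in this module, $\phi_{h',3}$ annihilates $\fm\fp$ by the argument above. The equivariant map sending $h'$ to the function $B\mapsto\phi_{h',3}(f_B)$ is nonzero. It kills the invariant elements $h'$ by \eqref{eq:detect}, since these are reversible. So its rank is at least $5$, and the $f_B$ span a space of dimension at least $5$ in $\fp/\fm\fp$.

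The entries of the table are $\binom85$, $5\binom86$, $30\binom87$, $175$ and $5\binom82$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sing}]
Proposition~\ref{prop:small} gives (iv)$\Rightarrow$(iii), and (iii)$\Rightarrow$(ii) holds in general. The implication (ii)$\Rightarrow$(i) follows from Proposition~\ref{prop:R1} and Serre's criterion.

By (J2) and Proposition~\ref{prop:normal}, the ring $R_9$ is not normal. Now let $n\ge10$. By Lemma~\ref{lem:closure}, setting $z_{9,10}=1$ and all other variables outside $Z_9$ to zero defines a retraction $R_n[z_{9,10}^{-1}]\to R_9$. A retract of a normal domain is normal, so $R_n[z_{9,10}^{-1}]$ is not normal. Hence neither $R_n$ nor the chart $z_{9,10}\ne0$ of $\Pen_n$ is normal. This proves (i)$\Rightarrow$(iv). The chart is regular in codimension one by Proposition~\ref{prop:R1}, so it is not Cohen--Macaulay either.
\end{proof}

\end{document}
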